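\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\sse}{\mathsf{E}}
\newcommand{\ssd}{\mathsf{D}}
\newcommand{\ssa}{\mathsf{A}}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{span}

\title[Voronoi conjecture near the dual root lattices]
{A short proof of the Voronoi conjecture for perturbations of the dual root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garber proved that a parallelohedron is affinely equivalent to a Voronoi polytope whenever its dual cell complex is strongly equivalent to a Delone subdivision of $\ssd_d^*$, $\sse_6^*$, $\sse_7^*$, or $\sse_8^*$.

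We give a short elementary proof of this theorem. We construct a linear map that sends the edges of the original Delone decomposition to facet normals, and we show that the same map works for the edges added by the subdivision. The argument also applies to all irreducible root lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A {\it parallelohedron} is a convex polytope whose translates tile $\rr^d$. The Voronoi polytope of a lattice is one, and Voronoi \cite{Vor} conjectured that up to affine maps there are no others. The conjecture is known for $d\le 5$, see \cite{Gar5}. It is also known under various combinatorial assumptions, due to Voronoi \cite{Vor}, Zhitomirski \cite{Zhi}, Ordine \cite{Ord}, and Garber, Gavrilyuk, and Magazinov \cite{GGM}.

This paper is about a theorem of Garber \cite{Gar} on parallelohedra that have the combinatorics of a slightly perturbed dual root lattice. Two notions are needed to state it.

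Let $\cD$ be the Delone decomposition of a lattice $\Lambda$. A tiling $\cD'$ with vertex set $\Lambda$ is a {\it Delone subdivision} of $\Lambda$ if it is an affine image of the Delone decomposition of some lattice and each of its polytopes lies in a polytope of $\cD$. The case $\cD'=\cD$ is allowed.

A parallelohedron $P$ centered at the origin has a face-to-face tiling by the translates $P+x$, where $x$ runs over a lattice $\Lambda_P$. For a face of codimension $k$ in this tiling, the centers of the tiles containing it form a {\it dual $k$-cell}. These cells make up the {\it dual cell complex} of $P$. As in \cite[Def.~1.1]{DGM}, two complexes on lattices are {\it strongly combinatorially equivalent} if some isomorphism of their face posets acts on the vertices as a linear isomorphism of the lattices.

\begin{thm}[Garber \cite{Gar}]\label{thm:main}
Let $\Lambda$ be $\ssd_d^*$, $\sse_6^*$, $\sse_7^*$, or $\sse_8^*=\sse_8$. Every parallelohedron whose dual cell complex is strongly combinatorially equivalent to a Delone subdivision of $\Lambda$ is affinely equivalent to the Voronoi polytope of a lattice.
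\end{thm}

The dual cell complex of a Voronoi polytope is the Delone decomposition of its lattice. Hence Theorem \ref{thm:main} includes the second formulation given in \cite[Thm.~1.2]{Gar}.

The proof in \cite{Gar} relies on the theorem of Zhitomirski for $\sse_6^*$, on the theorem of Ordine for $\sse_7^*$ and $\sse_8$, and on the homological criterion of \cite{GGM} for $\ssd_d^*$. To verify that criterion, the cycles of the red Venkov graph of an arbitrary subdivision are reduced in five stages, with even and odd $d$ treated separately.

We use none of these three results, nor the equivalence between the conjecture and the existence of a canonical scaling. Our inputs are the Minkowski--Venkov conditions, basic properties of Delone decompositions, and the list of Delone polytopes of the three exceptional lattices.

The idea is to look for a linear map that takes each facet vector of $P$ to an outer normal of the corresponding facet. By the divergence theorem such a map is symmetric and positive definite, so it is the required metric. If a linear map behaves correctly on four sides of two non-parallel triangles with a common side, then it does so on the common side too. This rule handles the subdivisions by induction on the length of an edge, and for $\ssd_d^*$ it gives the whole proof.

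The same argument yields one more statement. For the irreducible root lattices it confirms an expectation stated in \cite[Sect.~9.1]{Gar}.

\begin{thm}\label{thm:root}
The conclusion of Theorem \ref{thm:main} holds for every lattice $\Lambda$ whose Delone decomposition has only triangles as $2$-faces. In particular, it holds for $\ssa_d$, $\ssd_d$ $(d\ge4)$, $\sse_6$, and $\sse_7$.
\end{thm}

Section \ref{sec:vor} contains three lemmas on facet normals, and Section \ref{sec:sub} deals with subdivisions. We construct the linear map for the exceptional lattices in Section \ref{sec:e} and for $\ssd_d^*$ in Section \ref{sec:d}. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}, and Theorem \ref{thm:root} in Section \ref{sec:conclusion}.

\section{Parallelohedra and their facet normals}\label{sec:vor}

We use the following classical facts \cite{Min,Ven,McM}. A parallelohedron is centrally symmetric, and its projection along any face of codimension $2$ is a parallelogram or a hexagon. The faces of the Delone decomposition of a lattice are the convex hulls of the sets of lattice points nearest to some point of $\rr^d$. Its $2$-faces are triangles or rectangles.

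Throughout, $\cD$ is the Delone decomposition of $\Lambda$, $\cD'$ is a Delone subdivision of $\Lambda$, and $P=-P$ is a parallelohedron whose dual cell complex is strongly equivalent to $\cD'$. After applying a linear map to $P$, we may assume that $\Lambda_P=\Lambda$ and that {\it the dual $k$-cells of $P$ are exactly the vertex sets of the $k$-faces of $\cD'$}. Both $\cD$ and $\cD'$ are invariant under the maps $x\mapsto v\pm x$ with $v\in\Lambda$.

\begin{defin}
A vector $v$ is a {\it facet vector} if $[0,v]$ is an edge of $\cD'$, that is, if $F_v=P\cap(P+v)$ is a facet of $P$. We write $n_v$ for the outer unit normal of $P$ at $F_v$, so $n_{-v}=-n_v$.

A linear map $A\colon\rr^d\to\rr^d$ {\it fits} $v$ if $Av$ is a positive multiple of $n_v$. In that case it also fits $-v$.
\end{defin}

The first lemma is a form of Voronoi's criterion \cite{Vor}; see Deza and Grishukhin \cite{DG} and Gavrilyuk \cite{Gav} for other forms and their proofs. We derive it from a standard identity for polytopes.

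\begin{lemma}\label{lem:criterion}
If a linear map $A$ fits all facet vectors, then $P$ is affinely equivalent to the Voronoi polytope of a lattice.
\end{lemma}

\begin{proof}
Write $Av=\lambda_vn_v$ with $\lambda_v>0$. The map $x\mapsto v-x$ exchanges $P$ and $P+v$, so the centroid of $F_v$ is $v/2$. Let $|F_v|$ be the $(d-1)$-volume of $F_v$, and let $n$ be the outer unit normal on $\partial P$. The divergence theorem, applied to each matrix entry, gives
$$
\vol(P)\,I=\int_{\partial P}n\,x^t\,dS=\sum_v\frac{|F_v|}{2}\,n_vv^t=A\sum_v\frac{|F_v|}{2\lambda_v}\,vv^t,
$$
where $v$ runs over the facet vectors. The last sum is symmetric and positive semidefinite, and the identity shows that it is invertible. Hence $A$ is symmetric and positive definite.

Now $P$ is defined by the inequalities $x^tAv\le\frac12v^tAv$ for the facet vectors $v$. Imposing them for all $v\in\Lambda$ defines the Voronoi polytope of $\Lambda$ in the metric $x^tAx$, which therefore lies in $P$. Both polytopes tile under $\Lambda$, so they have equal volumes and coincide. Thus $A^{1/2}P$ is the Voronoi polytope of $A^{1/2}\Lambda$.
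\end{proof}

The next lemma records the familiar structure of a belt of six facets.

\begin{lemma}\label{lem:belt}
Let $a,b,c$ be the consecutive side vectors of a triangle of $\cD'$, so that $a+b+c=0$.
\begin{enumerate}
\item The normals $n_a,n_b,n_c$ are pairwise non-parallel, and $\alpha n_a+\beta n_b+\gamma n_c=0$ for some $\alpha,\beta,\gamma>0$.
\item If $w$ is a facet vector outside $\lin(a,b)$, then $n_w\notin\lin(n_a,n_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle is dual to a face $G$ of codimension $2$ that lies in exactly three tiles. Take the plane orthogonal to $G$ through a relative interior point of $G$. Near that point the three tiles cut the plane into three angles, each smaller than $\pi$. The rays separating them are thus pairwise non-parallel and positively dependent. Turning all three rays by a right angle in the same direction gives $n_a,n_b,n_c$. This proves (1).

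Facets of $P$ whose normals lie in $\lin(n_a,n_b)$ project along $G$ onto distinct sides of the projection of $P$. That polygon has at most six sides, and the six facets $F_{\pm a},F_{\pm b},F_{\pm c}$ account for all of them. This proves (2).
\end{proof}

Our main tool is the following rule. It is similar in spirit to the projective uniqueness arguments used for space-filling zonotopes, see \cite{Val}.

\begin{lemma}\label{lem:two}
Let $v$ be a side vector of two triangles of $\cD'$ whose planes are not parallel. If $A$ fits the other two sides of each triangle, then $A$ fits $v$.
\end{lemma}

\begin{proof}
Let $v,a,b$ and $v,a',b'$ be the consecutive side vectors of the triangles. By Lemma \ref{lem:belt}(1), the vector $Av=-Aa-Ab=-Aa'-Ab'$ lies in both $\lin(n_v,n_a)$ and $\lin(n_v,n_{a'})$. These planes are distinct by Lemma \ref{lem:belt}(2), so $Av=\lambda n_v$. The equality $\lambda n_v+Aa+Ab=0$ is a linear relation among $n_v,n_a,n_b$ with two positive coefficients. It is proportional to the relation in Lemma \ref{lem:belt}(1), so $\lambda>0$.
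\end{proof}

\section{Delone subdivisions}\label{sec:sub}

Each face of $\cD$ is a union of faces of $\cD'$ and contains no lattice points other than its vertices. In particular, {\it the edges and triangles of $\cD$ are faces of $\cD'$.}

For a facet vector $v$, let $Q_v$ be the face of $\cD$ spanned by the lattice points nearest to $v/2$. It is preserved by $x\mapsto v-x$, so it is centrally symmetric and contains $v/2$ in its relative interior. (Such faces are dual to the standard faces of Dolbilin \cite{Dol}.) The edge $[0,v]$ lies in a polytope of $\cD$, hence in the face $Q_v$ of that polytope. Therefore $0$ and $v$ are vertices of $Q_v$, and $Q_v$ is inscribed in the sphere with diameter $[0,v]$.

\begin{lemma}\label{lem:sub}
If $A$ fits every facet vector $v$ with $\dim Q_v\le2$, then $A$ fits all facet vectors.
\end{lemma}

\begin{proof}
Suppose not, and let $v$ be a shortest facet vector that $A$ does not fit. Edges of $\cD'$ do not cross, so any other edge of $\cD'$ in $Q_v$ is a chord of the sphere that misses the center $v/2$. Such an edge is shorter than $v$, and $A$ fits it.

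Since $\dim Q_v\ge3$, the edge $[0,v]$ belongs to a $3$-face of $\cD'$ contained in $Q_v$. Two $2$-faces of this $3$-face meet at $[0,v]$. Neither is a parallelogram, because the opposite side would be as long as $v$. So both are triangles, and $A$ fits $v$ by Lemma \ref{lem:two}, a contradiction.
\end{proof}

\section{Lattices $\sse_6^*$, $\sse_7^*$, and $\sse_8$}\label{sec:e}

We need one property that these three lattices share.

\begin{lemma}\label{lem:tetra}
If $\Lambda$ is $\sse_6^*$, $\sse_7^*$, or $\sse_8$, then all $3$-faces of $\cD$ are tetrahedra.
\end{lemma}

\begin{proof}
By Conway and Sloane \cite{CS91}, the full-dimensional Delone polytopes, translated so that their centers are at the origin, are as follows.
\begin{itemize}
\item For $\sse_6^*$: the convex hull of three equilateral triangles centered at the origin in mutually orthogonal planes.
\item For $\sse_7^*$: the convex hull of $\Delta\cup(-\Delta)$, where $\Delta$ is a regular $7$-simplex centered at the origin.
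\item For $\sse_8$: a simplex or a cross-polytope.
\end{itemize}
The simplex needs no comment. In the other polytopes a proper face misses the origin, so it contains neither two opposite vertices nor one of the three triangles. Any five vertices subject to this restriction are linearly independent. Hence a $3$-face has only four vertices.
\end{proof}

The first step of the next proof is the scaling argument of Voronoi \cite{Vor} and Zhitomirski \cite{Zhi}, see also \cite{DG,GGM}. We apply it to the coarse complex $\cD$ instead of the dual cell complex of $P$.

\begin{lemma}\label{lem:e}
If $d\ge3$ and all $3$-faces of $\cD$ are tetrahedra, then some linear map fits all facet vectors.
\end{lemma}

\begin{proof}
All $2$-faces of $\cD$ are triangles. Let $S$ be the set of vectors $u$ such that $[0,u]$ is an edge of $\cD$. Call $u,v\in S$ {\it adjacent} if $0uv$ is a triangle of $\cD$. This is the edge graph of the polar of the Voronoi polytope of $\Lambda$, and the $2$-faces of the polar correspond to the tetrahedra $0uvw$ of $\cD$. The boundary of a $d$-polytope is simply connected. So the graph is connected, and its closed walks can be contracted using the cycles $uvw$.

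\smallskip
{\it Step 1.} We choose positive multiples $N(u)$ of the normals $n_u$, $u\in S$, such that
\begin{equation}\label{eq:scaling}
N(u)-N(v)\in\rr\,n_{u-v}\qquad\text{whenever $u$ and $v$ are adjacent.}
\end{equation}
By Lemma \ref{lem:belt}(1), a positive multiple of $n_u$ determines through \eqref{eq:scaling} a unique positive multiple of $n_v$. Carry a value at $u$ around a cycle $uvw$ in this way. It returns changed by a vector in the plane spanned by the normals for the sides of the triangle $uvw$. By Lemma \ref{lem:belt}(2) this plane does not contain $n_u$, so the change is zero. Hence $N$ exists and is unique up to a common positive factor.

The function $u\mapsto-N(-u)$ also satisfies \eqref{eq:scaling}, so it equals $\kappa N$ for some $\kappa>0$. Applying this twice gives $\kappa^2=1$. Thus $N(-u)=-N(u)$.

\smallskip
{\it Step 2.} We extend $N$ to a linear map. Let $a,b,c$ be the consecutive side vectors of a triangle of $\cD$. Then $a$ is adjacent to $-c$, and $b$ is adjacent to $-a$. By \eqref{eq:scaling},
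$$
N(a)+N(b)+N(c)\in\rr\,n_b\cap\rr\,n_c=\{0\}.
$$
So if each oriented edge $xy$ of $\cD$ is labelled by $N(y-x)$, the labels sum to zero around every $2$-face. Since $\rr^d$ is simply connected, there is $f\colon\Lambda\to\rr^d$ with $f(0)=0$ and $f(y)-f(x)=N(y-x)$ on all edges. For fixed $z\in\Lambda$, the difference $f(x+z)-f(x)$ is the same at both ends of every edge, so it always equals $f(z)$. Thus $f$ is additive and extends to a linear map $A$ that fits all vectors of $S$.

A triangle is not centrally symmetric, so a facet vector $v$ with $\dim Q_v\le2$ has $Q_v=[0,v]$ and belongs to $S$. Lemma \ref{lem:sub} completes the proof.
\end{proof}

\section{Lattice $\ssd_d^*$}\label{sec:d}

Let $d\ge3$, let $e_1,\ldots,e_d$ be the standard basis, and put $h=(\frac12,\ldots,\frac12)$ and $H=\{\pm\frac12\}^d$. In this section
$$
\Lambda=\ssd_d^*=\zz^d\cup(h+\zz^d).
$$
The decomposition $\cD$ is invariant under permutations and sign changes of the coordinates. It is described completely in \cite{CS91,Gar}, but we need only a few of its faces, and we find them directly.

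\begin{lemma}\label{lem:faces}
\begin{enumerate}
\item If $0<2k<d$, then the pyramid with base $[0,1]^k\times\{0\}^{d-k}$ and apex $h$ is a face of $\cD$.
\item If $v$ is a facet vector with $\dim Q_v\le2$, then $v\in H$, or $v=\pm e_i$, or $d\ge5$ and $v=\pm e_i\pm e_j$ with $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the point whose first $k$ coordinates equal $\frac12$ and whose other coordinates equal $s=\frac{d-2k}{4(d-k)}\in(0,\frac12)$. Its nearest points in $\zz^d$ are the vertices of the base, and its only nearest point in $h+\zz^d$ is $h$. The two squared distances, $\frac k4+(d-k)s^2$ and $(d-k)(\frac12-s)^2$, are equal.

(2) No lattice point is closer to $v/2$ than the origin, so $|v_i|\le1$ for all $i$. If $v\notin H$, then $v=e_1+\dots+e_k$ up to a symmetry of $\cD$. The face $Q_v$ contains the cube $[0,1]^k\times\{0\}^{d-k}$, so $k\le2$. The squared distances from $v/2$ to $0$ and to $h$ are $\frac k4$ and $\frac{d-k}4$, so $2k\le d$. If $k=2$ and $d=4$, then $Q_v$ contains $h$ as well as a square, and $\dim Q_v\ge3$. Thus $k=2$ requires $d\ge5$.
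\end{proof}

\begin{lemma}\label{lem:d}
If $\Lambda=\ssd_d^*$ with $d\ge3$, then some linear map fits all facet vectors.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:faces}(1) with $k=1$, for each $t\in H$ with $t_i=\frac12$ the points $0,e_i,t$ span a triangle $T(t,i)$ of $\cD$. Its side vectors are $t$, $e_i$, and $t-e_i$. Since $d\ge3$, any $t\in H$ and any two of the $e_i$ are linearly independent. This ensures that the pairs of triangles used below are not parallel.

Lemma \ref{lem:belt}(1) for $T(h,i)$ gives $n_h=\alpha_in_{e_i}+\beta_in_{h-e_i}$ with $\alpha_i,\beta_i>0$. Define $A$ on the basis $h,e_1,\ldots,e_{d-1}$ by
$$
Ah=n_h,\qquad Ae_i=\alpha_in_{e_i}\quad(i<d).
$$
Then $A$ fits $h$, $e_i$, and $h-e_i$ for all $i<d$. We apply Lemma \ref{lem:two} three times.

\smallskip
{\it The vectors of $H$.} For $J\subseteq\{1,\ldots,d-1\}$ put $h_J=h-\sum_{i\in J}e_i$. We know that $A$ fits $h_J$ when $|J|\le1$. If $i,j\in J$ are distinct, then $h_J$ is a side of both $T(h_{J\setminus\{i\}},i)$ and $T(h_{J\setminus\{j\}},j)$. By induction on $|J|$, the map $A$ fits every $h_J$. The vectors $\pm h_J$ exhaust $H$.

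\smallskip
{\it The vector $e_d$.} It is a side of $T(h,d)$ and of $T(h-e_1,d)$, and the other sides of these triangles lie in $H$. So $A$ fits $e_d$.

\smallskip
{\it A facet vector $v=\pm e_i\pm e_j$, where $d\ge5$.} By Lemma \ref{lem:faces}(1) with $k=2$, the segment $[0,v]$ is a diagonal of the base of a square pyramid in $\cD$. The map $A$ fits all edges of this pyramid. Take a $3$-face of $\cD'$ inside the pyramid that has $[0,v]$ as an edge. It is not the whole pyramid, so it is a tetrahedron whose other five edges are edges of the pyramid. Its two triangles at $[0,v]$ show that $A$ fits $v$.

\smallskip
By Lemma \ref{lem:faces}(2), we have covered all facet vectors with $\dim Q_v\le2$, and Lemma \ref{lem:sub} covers the rest.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d\ge3$, a linear map that fits all facet vectors is provided by Lemmas \ref{lem:tetra} and \ref{lem:e} for the exceptional lattices, and by Lemma \ref{lem:d} for $\ssd_d^*$. Lemma \ref{lem:criterion} then gives the theorem.

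For $d\le2$, the polytope $P$ is a segment, a parallelogram, or a hexagon. The first two are affine images of the Voronoi polytope of $\zz^d$. The facet vectors of a hexagon are $\pm a,\pm b,\pm c$ as in Lemma \ref{lem:belt}. The map defined by $Aa=\alpha n_a$ and $Ab=\beta n_b$ fits all of them, and Lemma \ref{lem:criterion} applies again.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Root lattices}
Lemma \ref{lem:sub} does not depend on how many subdivisions a Delone polytope has. For this reason the large Delone polytopes of the root lattices cause no extra difficulty.

\begin{proof}[Proof of Theorem \ref{thm:root}]
The case $d\le2$ was settled in Section \ref{sec:main}, so let $d\ge3$. By Delone's classification \cite{Del}, a $3$-face of $\cD$ is a tetrahedron, a centrally symmetric octahedron, a pyramid over a parallelogram, a triangular prism, or a parallelepiped. Only the first two can occur here.

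We repeat the proof of Lemma \ref{lem:e}. The only change is that Step 1 must also treat the cycles that come from octahedra. In an octahedron with a vertex at the origin, the neighbors of the origin form a parallelogram $u$, $u+a$, $u+a+b$, $u+b$. A value carried around it returns to $u$ changed by a vector in $\lin(n_a,n_b)$. Lemma \ref{lem:belt}, applied to the triangle with vertices $0,u,u+a$ and to the facet vector $b$, shows that $n_u,n_a,n_b$ are linearly independent. So the change is again zero. We obtain a linear map that fits all facet vectors, and we conclude by Lemma \ref{lem:criterion}.

Finally, the Delone polytopes are hypersimplices for $\ssa_d$, cross-polytopes and half-cubes for $\ssd_d$, Gosset polytopes $2_{21}$ for $\sse_6$, and simplices and Gosset polytopes $3_{21}$ for $\sse_7$, see \cite{CS91}. All their $2$-faces are triangles.
\end{proof}

\subsection{Other lattices}
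Lemma \ref{lem:sub} holds for every $\Lambda$. It shows that only the edges of $\cD$ and the diagonals of its rectangles ever need attention. For $\ssd_d^*$ the diagonals were controlled by pyramids over the rectangles. There are no such pyramids for $\zz^d$ or for other reducible root lattices when the sides of a rectangle come from different summands, and we make no claim about those lattices.

\end{document}
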